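\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\HH{{\mathcal H}}
\def\OO{{\mathcal O}}
\def\IC{{\rm IC}}
\def\Pic{{\rm Pic}}

\begin{document}

\title[Betti numbers of complete varieties]
{Morse theory on $\CC^*$-bundles and the Betti numbers of complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete complex variety which need not be projective. We
prove that its Hodge and Betti numbers satisfy all the inequalities of the hard
Lefschetz theorem if $X$ has Picard number two, or if $X$ is the union of two
quasi-projective open sets. There is no restriction on the dimension. In both
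cases some principal $\CC^*$-bundle over $X$ is quasi-projective, and the
inequalities come from the Morse theory of the fiberwise norm on a projective
closure of this bundle. We obtain the same results for intersection cohomology
of $\QQ$-factorial varieties, and a relative version for proper maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $X$ be a smooth complete variety of dimension $n$. (Varieties are separated,
irreducible and defined over $\CC$, and cohomology has rational coefficients.) If
$X$ is projective, then by the hard Lefschetz theorem an ample class imbeds
$H^{k-2}(X)(-1)$ in $H^k(X)$ for $k\le n$. Hence
\begin{equation}\label{eq:ineq}
b_{k-2}\le b_k \ \text{ for } k\le n,\qquad
h^{p-1,q-1}\le h^{p,q}\ \text{ for } p+q\le n ;
\end{equation}
so the even Betti numbers form a unimodal sequence, and so do the odd ones.

Without projectivity one still has Poincar\'e duality and the Hodge
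decomposition. There is no ample class, though, and it is an open problem whether
(\ref{eq:ineq}) survives. For toric varieties this problem is a case of
McMullen's generalized lower bound conjecture for spheres. It was solved by
Adiprasito~\cite{A} and by Papadakis and Petrotou~\cite{PP}, whose proofs replace
the linear relations in the cohomology ring by generic ones, an operation with no
evident meaning for other varieties. One also gets (\ref{eq:ineq}) from the
decomposition theorem \cite{BBD,S1} when $X$ has a map to a projective variety
which is projective locally on the target. But $X$ may have no nonconstant maps
to projective varieties at all.

We will prove (\ref{eq:ineq}) for three classes of varieties, in every dimension
and with no assumption about group actions or maps. Mild singularities are
allowed if cohomology is replaced by intersection cohomology. Let us say that a
complete variety $X$ \emph{satisfies the Lefschetz inequalities} if, for all
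$k\le n$, the Hodge structure $IH^{k-2}(X)(-1)$ is isomorphic to a direct summand
of $IH^k(X)$. For smooth $X$ this implies (\ref{eq:ineq}).

\begin{theorem}\label{thm:main}
Let $X$ be a complete normal $\QQ$-factorial variety, for instance a smooth
complete variety, with Picard number $\rho$. Assume one of the following:
\begin{itemize}
\item[(i)] $\rho\le 2$,
\item[(ii)] $X$ is the union of two quasi-projective open sets,
\item[(iii)] any $\rho-1$ points of $X$ lie in an affine open set.
\end{itemize}
Then $X$ satisfies the Lefschetz inequalities.
\end{theorem}

Each hypothesis is the first case left over by a criterion for projectivity.
Indeed, such an $X$ is projective if $\rho=1$, if one quasi-projective open set
covers it, or if any $\rho$ points lie in an affine open set (see \cite{Kl,W} and
Remark~\ref{rem:proj}). Hironaka's threefold \cite[Appendix~B]{H} is constructed
by gluing two quasi-projective varieties, so it satisfies (ii).

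Our proof does not produce a Lefschetz class on $X$. It uses one on a variety of
dimension $n+1$. For a line bundle $L$, let $L^\times$ be the complement of its
zero section. We will call a variety, complete or not, a \emph{circle quotient}
if it carries a line bundle $L$ for which $L^\times$ is quasi-projective.

\begin{theorem}\label{thm:quotient}
Every variety as in Theorem~\ref{thm:main} is a circle quotient. In case
{\rm(ii)} completeness is not needed.
\end{theorem}

The second half of the argument works equally well over a base. For a proper map
$f:X\to S$, let $\HH^j$ be the $j$-th perverse cohomology of $f_*\IC_X$. It is a
pure Hodge module of weight $n+j$ on $S$, and if $S$ is a point it is
$IH^{n+j}(X)$.

\begin{theorem}\label{thm:relative}
Let $f:X\to S$ be a proper map of varieties, with $X$ normal. Suppose that $S$ is
covered by open sets whose nonempty preimages are circle quotients. Then for each
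$i\ge0$ there is a pure Hodge module $P_i$ on $S$ such that
\begin{equation}\label{eq:relative}
\HH^{-i}\cong \HH^{-i-2}(-1)\oplus P_i .
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:quotient} and the case of
Theorem~\ref{thm:relative} in which $S$ is a point. The general case gives

\begin{cor}\label{cor:local}
If $S$ in Theorem~\ref{thm:relative} is projective, then $X$ satisfies the
Lefschetz inequalities. In particular, they hold for a complete normal
$\QQ$-factorial variety which satisfies {\rm(ii)} locally over a projective base.
\end{cor}

\begin{remark}
Theorem~\ref{thm:relative} has a combinatorial forerunner. Kalai~\cite{Ka}
showed that a simplicial $(n-1)$-sphere contained as a subcomplex in the boundary
of a simplicial $(n+1)$-polytope has a unimodal $h$-vector; see also
Stanley~\cite{St}. We use the mechanism of that result: the Lefschetz maps stay
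surjective on any quotient of the cohomology ring of a projective variety.
Bj\"orner and Ekedahl~\cite{BE} combined purity and hard Lefschetz in a related
way. The division of a variety with a $\CC^*$ action into two parts by an open
set with complete quotient, and the resulting formula for Betti numbers, go back
to Bia{\l}ynicki-Birula and Sommese~\cite{BS}. For toric maps the multiplicities
in (\ref{eq:relative}) were studied in \cite{dCMM}.
\end{remark}

\begin{remark}
We do not settle the problem for all complete varieties. Every smooth variety is
the base of a quasi-projective torus bundle, but our argument needs a torus of
dimension one, since it relies on the fibers having two ends. The first case
which we leave open is the following.

\medskip
\noindent{\bf Question.} \emph{Does (\ref{eq:ineq}) hold for a smooth complete
variety with $\rho=3$ having two points which lie in no common affine open set?}
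\end{remark}

The paper is arranged as follows. In Section~\ref{sec:morse} we extend the norm
function of $L^\times$ to a projective closure and show that it behaves like a
perfect Morse function with two critical levels. In Section~\ref{sec:lefschetz}
we express the difference between $\HH^{-i}$ and $\HH^{-i-2}(-1)$ in terms of the
lower critical level, and deduce Theorem~\ref{thm:relative} and
Corollary~\ref{cor:local}. In Section~\ref{sec:ample} we prove
Theorem~\ref{thm:quotient} by finding a line of divisor classes which contains,
for each point of $X$, a class ample at that point. The last section describes
some varieties to which Theorem~\ref{thm:main} applies and which have no
nonconstant maps to projective space.

\section{Morse theory on a $\CC^*$-bundle.}\label{sec:morse}

We will need four facts from Saito's theory of algebraic mixed Hodge modules
\cite{S1,S2}. All functors are derived, and $K^j$ denotes the $j$-th cohomology
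module of a complex $K$. The complex is pure of weight $w$ if each $K^j$ is pure
of weight $w+j$. (For smooth $X$ and $S$ a point, one can take the variety $Y$
below to be smooth and use ordinary mixed Hodge theory instead.)

\begin{itemize}
\item[(S1)] The functor from mixed Hodge modules to perverse sheaves is exact,
faithful and compatible with the six operations. The functors $f_!$ and $f^*$
preserve the property of having weights $\le w$, and $f_*$ preserves the property
of having weights $\ge w$.
\item[(S2)] Pure modules are semisimple, and there are no nonzero maps between
pure modules of different weights. If $M$ is pure of weight $w$, its dual $\DD M$
is isomorphic to $M(w)$. A simple module restricts to a simple module on any open
set meeting its support, and is the intermediate extension of this restriction.
\item[(S3)] The intersection complex $\IC_V$ of a variety $V$ is a pure module of
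weight $\dim V$. If $\pi:U\to V$ is smooth of relative dimension one, then
$\IC_U=\pi^*\IC_V[1]$.
\item[(S4)] If $g$ is a projective map, $\eta$ a relatively ample class and $M$ a
pure module, then $\eta^e:(g_*M)^{-e}\to(g_*M)^{e}(e)$ is an isomorphism for all
$e\ge0$.
\end{itemize}

In this section $S$ is affine, $f:X\to S$ is proper, $X$ is normal of dimension
$n$, and $L$ is a line bundle on $X$ such that $U=L^\times$ is quasi-projective.
Let $\pi:U\to X$ be the projection. Imbed $U$ in $\PP^N\times S$ over $S$, and
let $Y$ be the normalization of its closure. Then $Y$ has dimension $n+1$,
contains $U$ as a dense open set, and has a projective map $g:Y\to S$. We write
$g_V$ for the restriction of $g$ to a subset $V$.

Choose a continuous Hermitian metric on $L$ and let $r:U\to(0,\infty)$ be the
norm.

\begin{lemma}\label{lem:ends}
The function $r$ extends to a continuous function $r:Y\to[0,\infty]$, and
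$U=r^{-1}(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\bar L$ be the $\PP^1$-bundle obtained by adding a section at infinity to
$L$. The norm is a continuous function $\bar L\to[0,\infty]$. Pull it back to the
closure $\Gamma$ of the diagonal copy of $U$ in $\bar L\times_SY$. Graphs of maps
to separated varieties are closed, so the preimage of $U$ under either projection
of $\Gamma$ is exactly this copy of $U$. In particular, on a fiber of
$\Gamma\to Y$ over a point outside $U$, the norm can take only the values $0$ and
$\infty$.

The map $\Gamma\to Y$ is birational, and it is proper because $\bar L$ is proper
over $S$. Since $Y$ is normal, its fibers are connected. So the norm is constant
on each fiber. A proper surjection is a quotient map in the classical topology,
and hence the norm descends to a continuous function on $Y$.
\end{proof}

Put
$$
Z=r^{-1}(0),\qquad W=r^{-1}[0,\infty),\qquad W'=r^{-1}(0,\infty].
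$$
The set $Z$ is the image of the part of $\Gamma$ lying over the zero section, so
it is Zariski closed. The same holds for $r^{-1}(\infty)$. Thus $W$ and $W'$ are
Zariski open, and we can define three complexes on $S$ by
$$
A=(g_Z)_*(\IC_Y|_Z),\qquad B=(g_W)_!\,\IC_W,\qquad B'=(g_{W'})_!\,\IC_{W'} .
$$
The next lemma says that $r$ has no critical values between $0$ and $\infty$.

\begin{lemma}\label{lem:retract}
The restriction map $(g_W)_*\IC_W\to A$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $j:U\to W$ be the inclusion. We must show that $(g_W)_*j_!\IC_U=0$, and by
(S1) we may do so for the underlying complex of sheaves. Factor $g_W$ as
$$
W\xrightarrow{\ \phi=(g,r)\ }S\times[0,\infty)\xrightarrow{\ p\ }S .
$$
The map $\phi$ is proper, being a base change of the proper map
$Y\to S\times[0,\infty]$.

Let $\Sigma$ be the unit circle bundle of $L$. Then $U=\Sigma\times(0,\infty)$,
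and by (S3) the complex $\IC_U$ is pulled back from a complex on $\Sigma$. Let
$K$ be the direct image of the latter under the proper map $\Sigma\to S$. By
proper base change, $\phi_*j_!\IC_U$ is the extension by zero of the restriction
of $p^*K$ to $S\times(0,\infty)$. So there is a distinguished triangle
$$
\phi_*j_!\IC_U\to p^*K\to \iota_*K\to ,
$$
where $\iota$ is the inclusion of $S\times\{0\}$. Apply $p_*$. As $[0,\infty)$ is
contractible, $p_*p^*K=K$, and the second arrow becomes the identity of $K$.
Therefore the first term becomes zero.
\end{proof}

A retraction onto a proper subvariety forces purity, by a standard comparison of
weights. Here this shows that $r$ is perfect.

\begin{lemma}\label{lem:perfect}
The complexes $A$, $B$ and $B'$ are pure of weight $n+1$. For every integer $e$
there is an isomorphism
\begin{equation}\label{eq:dual}
B^{-e}\cong A^{e}(e)
\end{equation}
and a short exact sequence
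\begin{equation}\label{eq:short}
0\to (B')^e\to (g_*\IC_Y)^e\to A^e\to 0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $g_Z$ is proper, $A$ has weights $\le n+1$. By Lemma~\ref{lem:retract} it
also has weights $\ge n+1$. So $A$ is pure. The same lemma and the identity
$\DD\,\IC_W\cong\IC_W(n+1)$ give $B\cong(\DD A)(-n-1)$. Hence, by (S2),
$$
B^{-e}\cong \DD(A^e)(-n-1)\cong A^e(n+1+e)(-n-1)=A^e(e).
$$
This is (\ref{eq:dual}), and it shows that $B$ is pure of weight $n+1$. Replacing
$r$ by $1/r$, we see that $B'$ is too.

Finally, $W'$ is the complement of $Z$, so we have a distinguished triangle
$B'\to g_*\IC_Y\to A\to$. Its connecting maps $A^e\to(B')^{e+1}$ go between pure
modules of different weights. They therefore vanish, which gives
(\ref{eq:short}).
\end{proof}

\section{The Lefschetz inequalities.}\label{sec:lefschetz}

For the next two lemmas we keep the notation of Section~\ref{sec:morse}. Brackets
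denote classes in the Grothendieck group of mixed Hodge modules on $S$. This
group is free on the simple modules, and so is graded by weight.

\begin{lemma}\label{lem:formula}
For every integer $i$,
\begin{equation}\label{eq:formula}
[\HH^{-i}]-[\HH^{-i-2}(-1)]=[A^{-i-1}]-[A^{i+1}(i+1)] .
\end{equation}
\end{lemma}

\begin{proof}
The decomposition of $L$ into $U$ and the zero section gives a distinguished
triangle
$$
\pi_!\pi^*\IC_X\to \IC_X(-1)[-2]\to \IC_X\to .
$$
Since $\IC_U=\pi^*\IC_X[1]$, it follows that
$[\pi_!\IC_U]=[\IC_X]-[\IC_X(-1)]$. The decomposition of $W$ into $U$ and $Z$
gives $[(g_U)_!\IC_U]=[B]-[A]$. As $g_U=f\pi$ and $f$ is proper,
$$
[f_*\IC_X]-[f_*\IC_X(-1)]=[B]-[A].
$$
All four complexes are pure. The part of this identity of weight $n-i$ reads
$$
(-1)^i\big([\HH^{-i}]-[\HH^{-i-2}(-1)]\big)
=(-1)^{i+1}\big([B^{-i-1}]-[A^{-i-1}]\big).
$$
Now substitute (\ref{eq:dual}).
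\end{proof}

\begin{lemma}\label{lem:onto}
For $e\ge0$ the module $A^e(e)$ is a quotient of $A^{-e}$.
\end{lemma}

\begin{proof}
Let $\eta$ be a $g$-ample class. By (S4) and (\ref{eq:short}), the composition
\begin{equation}\label{eq:comp}
(g_*\IC_Y)^{-e}\xrightarrow{\ \eta^e\ }(g_*\IC_Y)^{e}(e)\to A^e(e)
\end{equation}
is a surjection of Hodge modules. Cup product commutes with restriction to $Z$.
So on the underlying perverse sheaves (\ref{eq:comp}) vanishes on the kernel of
the surjection $(g_*\IC_Y)^{-e}\to A^{-e}$. By (S1) it vanishes there as a map of
Hodge modules, and thus factors through $A^{-e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
The modules $\HH^{-i}$ and $\HH^{-i-2}(-1)$ are semisimple. Hence it suffices to
show that each simple module $M$ occurs in the first at least as often as in the
second. By (S2) these multiplicities can be computed on any open set meeting the
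support of $M$. A nonempty open subset of a circle quotient is again a circle
quotient. So we may shrink $S$ and assume that we are in the situation of
Section~\ref{sec:morse}.

By Lemma~\ref{lem:onto}, the right hand side of (\ref{eq:formula}) is then the
class of a module, namely the kernel of the surjection
$A^{-i-1}\to A^{i+1}(i+1)$. The coefficient of $[M]$ in it is therefore
nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Write $\LL$ for the twist by $\QQ(-1)$, let $t$ be a variable, and put
$\sigma_i=\sum_{a=0}^i\LL^at^{2a-i}$. Verdier duality and (S2) give
$\HH^i\cong\HH^{-i}(-i)$. Together with (\ref{eq:relative}) this yields
$$
\sum_j[\HH^j]\,t^j=\sum_{i\ge0}[P_i]\,\sigma_i .
$$
Since $S$ is projective, (S4) applied to the map from $S$ to a point provides
pure Hodge structures $Q_{ie}$ with
$\sum_l[H^l(S,P_i)]\,t^l=\sum_{e\ge0}[Q_{ie}]\,\sigma_e$. The group
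$H^l(S,\HH^j)$ is pure of weight $n+j+l$, so the perverse Leray spectral sequence
degenerates, and
$$
\sum_k[IH^{n+k}(X)]\,t^k=\sum_{i,e}[Q_{ie}]\,\sigma_i\sigma_e
=\sum_{i,e}\ \sum_{c=0}^{\min(i,e)}[Q_{ie}]\,\LL^c\sigma_{i+e-2c}.
$$
For $k\le0$, the coefficient of $t^k$ in any $\sigma_d$ minus $\LL$ times the
coefficient of $t^{k-2}$ is $0$ or $1$. So
$[IH^{n+k}(X)]-[IH^{n+k-2}(X)(-1)]$ is the class of a Hodge structure, and the
first assertion follows by semisimplicity. The second follows from the first and
Theorem~\ref{thm:quotient}.
\end{proof}

\section{Divisors which are ample at a point.}\label{sec:ample}

We now turn to Theorem~\ref{thm:quotient}. The arguments are adapted from the
study of divisorial varieties and of the Kleiman--Chevalley criterion in
\cite{Bo,Kl,W}.

Let $X$ be normal and $\QQ$-factorial. We say that $D\in\Pic(X)\otimes\QQ$ is
\emph{ample at} $x$ if a positive multiple of $D$ is represented by an effective
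Cartier divisor whose complement is an affine neighborhood of $x$. The
intersection of two affine open sets is affine, so the classes ample at $x$ form
a convex cone.

\begin{lemma}\label{lem:line}
Let $H,L\in\Pic(X)\otimes\QQ$. Suppose that for every $x\in X$ there is a
rational number $t$ such that $H+tL$ is ample at $x$. Then $X$ is a circle
quotient.
\end{lemma}

\begin{proof}
After multiplying by a positive integer we may take $H$ and $L$ to be line
bundles. Let $\pi:L^\times\to X$ be the projection. By hypothesis, $X$ is covered
by affine open sets of the form $\{s\neq0\}$, where $s$ is a section of
$H^a\otimes L^b$ with $a>0$. Since $\pi^*L$ is trivial, $\pi^*s$ is a section of
$\pi^*H^a$. The set where it does not vanish is affine, because $\pi$ is an
affine map. These sets cover $L^\times$, which means that $\pi^*H$ is ample. So
$L^\times$ is quasi-projective.
\end{proof}

\begin{lemma}\label{lem:chart}
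If $V\subset X$ is a quasi-projective open set, then there is a class which is
ample at all points of $V$.
\end{lemma}

\begin{proof}
Choose a very ample divisor $G$ on $V$ and rational functions
$\varphi_1,\dots,\varphi_s$ such that the divisors $G+{\rm div}\,\varphi_i$ are
effective on $V$, and their complements $V_i$ are affine and cover $V$. Let
$\bar G$ be the closure of $G$ in $X$, and let $E$ be the sum of the prime
divisors contained in $X-V$. For large $N$, each of the divisors
$$
\bar G+NE+{\rm div}\,\varphi_i
$$
is effective, and its support is the union of the prime divisors contained in
$X-V_i$. But the complement of an affine open set in a separated variety has pure
codimension one. So this support is all of $X-V_i$. Since $X$ is
$\QQ$-factorial, $\bar G+NE$ defines a class in $\Pic(X)\otimes\QQ$, and this
class has the required property.
\end{proof}

To make use of the Picard number we have to know that our notion is numerical.

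\begin{lemma}\label{lem:numerical}
Let $X$ be complete. If $D$ is ample at $x$ and $D'$ is numerically equivalent to
$D$, then $D'$ is ample at $x$.
\end{lemma}

\begin{proof}
Rescaling both classes, we may assume that they are Cartier divisors, and that
$D$ is effective with affine complement $V\ni x$. Put $F=2D'-D$, which is also
numerically equivalent to $D$. By Chow's lemma there is a birational morphism
$h:X'\to X$, with $X'$ projective, which is an isomorphism over $V$. We regard
$x$ as a point of $X'$ and fix an ample divisor $G$ on $X'$.

Since $V$ is affine, $\OO(-G)$ has a section over $V$ which is nonzero at $x$.
For large $l$ it extends to a global section of $\OO(l\,h^*D-G)$. The divisor
$G+l\,h^*(F-D)$ is numerically equivalent to $G$, so it is ample, and a multiple
of it has a section which is nonzero at $x$. The sum of these two divisors is
$l\,h^*F$. Thus a positive multiple of $h^*F$ has a section which is nonzero at
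$x$. As $X$ is normal, this section comes from $X$.

It follows that a positive multiple of $2D'=D+F$ is represented by an effective
divisor whose complement contains $x$ and is obtained from $V$ by deleting an
effective Cartier divisor. This complement is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Assume (ii), and let $D_1$ and $D_2$ be the classes which Lemma~\ref{lem:chart}
attaches to the two open sets. Then Lemma~\ref{lem:line} applies with $H=D_1$ and
$L=D_2-D_1$.

Now assume (i) or (iii). We may suppose that $n>0$. Put $d=\max(\rho-1,1)$, so
that in either case any $d$ points of $X$ lie in an affine open set. The variety
$X^d$ is quasi-compact. Hence there are finitely many nonempty affine open sets
$V_1,\dots,V_s$ such that any $d$ points lie in one of them. Let $D_i$ be an
effective $\QQ$-Cartier divisor with support $X-V_i$. It is ample at all points
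of $V_i$.

Choose a complete irreducible curve $C$ through a point of
$V_1\cap\dots\cap V_s$. It is not contained in $D_i$, and it meets $D_i$ because
$V_i$ is affine. So we can rescale the $D_i$'s to have $D_i\cdot C=1$. Their
numerical classes then lie in the rational affine space
$$
\mathcal A=\{D\in N^1(X)_\QQ:\ D\cdot C=1\},
$$
which has dimension $\rho-1$. For $x\in X$, let $\Delta_x\subset\mathcal A$ be
the convex hull of the $D_i$'s with $x\in V_i$. There are only finitely many
different polytopes $\Delta_x$, and any $d$ of them have a point in common. By
convexity and Lemma~\ref{lem:numerical}, every element of $\Pic(X)\otimes\QQ$
whose numerical class lies in $\Delta_x$ is ample at $x$.

If $\rho=1$, then $\mathcal A$ is a point, and Lemma~\ref{lem:line} applies with
$H=D_1$ and $L=0$. If $\rho\ge2$, choose a numerically nontrivial class $L$ with
$L\cdot C=0$, and project $\mathcal A$ along $L$ onto an affine space of
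dimension $\rho-2=d-1$. By Helly's theorem, which is valid over $\QQ$, the images
of all the $\Delta_x$'s have a point in common. The preimage of this point is a
line $H+\QQ L$ which meets every $\Delta_x$. So Lemma~\ref{lem:line} applies
again.
\end{proof}

\begin{remark}\label{rem:proj}
If any $\rho$ points lie in an affine open set, one can take $d=\rho$ and apply
Helly's theorem in $\mathcal A$ itself. This gives a class which is ample
everywhere, so $X$ is projective. Passing to a $\CC^*$-bundle thus saves exactly
one point.
\end{remark}

\section{Example: quotients of Grassmannians.}

We finish with examples which are not accessible through a map to a projective
variety, and in which the differences of the Betti numbers can be written down.

Let $Y$ be the Grassmannian of $a$-planes in $\CC^{a+b}$, and let $m=ab$. Its
Pl\"ucker coordinates $p_\nu$ are indexed by the partitions $\nu$ in an
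$a\times b$ rectangle. Let $\CC^*$ act on $\CC^{a+b}$ with weights
$1,\dots,a+b$, so that, up to a common factor, $t$ multiplies $p_\nu$ by
$t^{|\nu|}$. The fixed points correspond to partitions. Let $C^+_\lambda$ and
$C^-_\lambda$ be the Schubert cells of points which tend to $\lambda$ as $t\to0$
and as $t\to\infty$ respectively. They have dimensions $m-|\lambda|$ and
$|\lambda|$. The coordinate $p_\nu$ vanishes on $C^+_\lambda$ unless
$\nu\supseteq\lambda$, and on $C^-_\lambda$ unless $\nu\subseteq\lambda$.

Let $I$ be a nonempty proper set of partitions which is closed under passing to
smaller ones, and put
$$
U_I=\bigcup_{\lambda\in I}C^+_\lambda-\bigcup_{\lambda\in I}C^-_\lambda .
$$
By \cite{BSw,BS}, the geometric quotient $X_I=U_I/\CC^*$ exists and is a complete
variety. It has dimension $m-1$ and finite quotient singularities. Its Picard
number is at most two, because the equivariant Picard group of $Y$ has rank two.
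So Theorem~\ref{thm:main} applies to $X_I$.

Suppose that $I$ has a maximal element $\lambda$, and its complement a minimal
element $\mu$, with $|\lambda|>|\mu|$. We claim that every map from $X_I$ to a
projective space is constant. Indeed, $I$ then contains the partition of size one
and omits the partition of size $m-1$, so $Y-U_I$ has codimension at least two.
The map is therefore given by polynomials in the $p_\nu$'s, all of one degree $d$
and one weight $c$, with no common zero on $U_I$. Since $U_I$ meets
$C^+_\lambda$ we have $c\ge d|\lambda|$, and since it meets $C^-_\mu$ we have
$c\le d|\mu|$. Hence $d=0$.

Let $a_j$ be the number of partitions of size $j$ in $I$. Computing the virtual
Poincar\'e polynomial of $U_I$ from its cells and from its map to $X_I$, as in
Lemma~\ref{lem:formula}, we get
$$
b_{2j}(X_I)-b_{2j-2}(X_I)=a_j-a_{m-j}.
$$
So for these varieties the Lefschetz inequalities say that $a_j\ge a_{m-j}$ for
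$2j<m$, which is a known consequence of hard Lefschetz for the Grassmannian. For
instance, let $a=b=3$ and let $I$ consist of the partitions with at most two
rows. Then $\lambda=(3,3)$ and $\mu=(1,1,1)$. The variety $X_I$ has dimension
eight, admits no nonconstant map to a projective variety, and has even Betti
numbers
$$
1,\ 2,\ 4,\ 5,\ 6,\ 5,\ 4,\ 2,\ 1 .
$$

\begin{thebibliography}{dCMM}

\bibitem[A]{A} K. Adiprasito, \emph{Combinatorial Lefschetz theorems beyond
positivity}, arXiv:1812.10454.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem[BS]{BS} A. Bia{\l}ynicki-Birula and A. J. Sommese, \emph{Quotients by
$\CC^*$ and $SL(2,\CC)$ actions}, Trans. Amer. Math. Soc. 279 (1983).

\bibitem[B\'S]{BSw} A. Bia{\l}ynicki-Birula and J. \'Swi\c{e}cicka,
\emph{Complete quotients by algebraic torus actions}, in: Group actions and
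vector fields, Lecture Notes in Math. 956, Springer, 1982.

\bibitem[BE]{BE} A. Bj\"orner and T. Ekedahl, \emph{On the shape of Bruhat
intervals}, Ann. of Math. 170 (2009).

\bibitem[Bo]{Bo} M. Borelli, \emph{Divisorial varieties}, Pacific J. Math. 13
(1963).

\bibitem[dCMM]{dCMM} M. de Cataldo, L. Migliorini and M. Musta\c{t}\u{a},
\emph{Combinatorics and topology of proper toric maps}, J. Reine Angew. Math. 744
(2018).

\bibitem[H]{H} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Ka]{Ka} G. Kalai, \emph{The diameter of graphs of convex polytopes and
$f$-vector theory}, in: Applied geometry and discrete mathematics, DIMACS Series
4, Amer. Math. Soc., 1991.

\bibitem[Kl]{Kl} S. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann.
of Math. 84 (1966).

\bibitem[PP]{PP} S. A. Papadakis and V. Petrotou, \emph{The characteristic 2
anisotropicity of simplicial spheres}, arXiv:2012.09815.

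\bibitem[Sa1]{S1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res.
Inst. Math. Sci. 24 (1988).

\bibitem[Sa2]{S2} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math.
Sci. 26 (1990).

\bibitem[St]{St} R. Stanley, \emph{A monotonicity property of $h$-vectors and
$h^*$-vectors}, European J. Combin. 14 (1993).

\bibitem[W]{W} J. W{\l}odarczyk, \emph{Maximal quasiprojective subsets and the
Kleiman--Chevalley quasiprojectivity criterion}, J. Math. Sci. Univ. Tokyo 6
(1999).

\end{thebibliography}

\end{document}
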